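\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Fra\"{i}ss\'{e} limit of limit groups via retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kharlampovich, Myasnikov and Sklinos that nonabelian limit groups form a $\forall$-Fra\"{i}ss\'{e} class. The amalgam is defined in one step by pairs of retractions. No structure theory of limit groups is used: apart from basic facts on free groups and free products, the only input is Hilbert's basis theorem.
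\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fra\"{i}ss\'{e}'s method \cite{Fr} assembles a class of finitely generated structures into a single countable homogeneous structure, provided that the members of the class can be amalgamated. Limit groups, i.e.\ finitely generated fully residually free groups, cannot be amalgamated over arbitrary subgroups. Kharlampovich, Myasnikov and Sklinos \cite{KMS} discovered that they can be amalgamated over existentially closed subgroups, also called $\forall$-subgroups, and that this is enough to produce a limit.

In this paper we give an elementary proof of their result, which is Theorem~1 of \cite{KMS}. The terminology is recalled in Section~\ref{Pre}.

\begin{theoremIntro}\label{Main}
The class $\mathcal F$ of nonabelian limit groups is a $\forall$-Fra\"{i}ss\'{e} class. Consequently, up to isomorphism there is exactly one countable group $G$ such that:
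\begin{itemize}
\item the $\forall$-age of $G$ is $\mathcal F$;
\item each isomorphism between finitely generated $\forall$-subgroups of $G$ is the restriction of an automorphism of $G$;
\item $G$ is the union of a $\forall$-chain of limit groups.
\end{itemize}
\end{theoremIntro}

The proof in \cite{KMS}, the only earlier one we know of, rests on the structure theory of limit groups. Countability of $\mathcal F$ is deduced from finite presentability, and joint embedding from the theorem that limit groups embed in iterated extensions of centralizers of free groups \cite{KM98}. To amalgamate $L$ and $M$ over $K$, the authors embed both groups in iterated extensions of centralizers of $K$, using \cite{KM12}. They merge the two sequences of extensions by one induction, and verify existential closedness by a second induction and the big powers property.

We use none of these results. Instead, we note that retractions $r:L\to K$ and $s:M\to K$ together define a homomorphism $L*_KM\to K$, and we divide $L*_KM$ by the common kernel of all these homomorphisms. Fixing $s$ gives a retraction of the quotient onto $L$, and fixing $r$ gives a retraction onto $M$. A few lines show that both families are discriminating, and this is the amalgamation property.

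The idea is borrowed from the classical proof that a product of irreducible varieties is irreducible \cite[Exercise I.3.15]{Ha}. The closest work in group theory is that of Guirardel and Perin \cite[Lemma 2.13 and the discussion after it]{GP}. They identify the group of functions on a product of two varieties over a group with the corresponding quotient of an amalgamated product, and they remark that the classical irreducibility proof carries over. What we add is the observation that, with $K$ itself as the ground group, this argument yields $\forall$-embeddings of both factors and so replaces the structure theory in \cite{KMS}. The remaining ingredients are known and are credited where they appear. We prove all of them, so that the whole argument can be checked here.

The second theorem of \cite{KMS}, on elementary free groups, is a separate statement that depends on the solution of Tarski's problem. We do not treat it; see \cite{GLS} for a generalization.

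\section{Preliminaries}\label{Pre}

\subsection{Existentially closed subgroups}

A subgroup $A$ of a group $B$ is a \emph{$\forall$-subgroup}, written $A\leq_\forall B$, if the inclusion preserves universal formulas. Equivalently, every existential sentence with parameters in $A$ that holds in $B$ also holds in $A$. A \emph{$\forall$-embedding} is an isomorphism onto a $\forall$-subgroup, and a \emph{$\forall$-chain} is a family of groups totally ordered by $\leq_\forall$. The \emph{$\forall$-age} of $B$ is the class of finitely generated groups that $\forall$-embed in $B$.

The following facts are immediate from the definition:
\begin{itemize}
\item[(F1)] the relation $\leq_\forall$ is transitive;
\item[(F2)] if $A\leq B\leq C$ and $A\leq_\forall C$, then $A\leq_\forall B$;
\item[(F3)] every member of a $\forall$-chain is a $\forall$-subgroup of its union.
\end{itemize}

\subsection{Universal Fra\"{i}ss\'{e} limits}

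\begin{definition}[\cite{KMS}]
A nonempty class $\K$ of finitely generated groups is a \emph{$\forall$-Fra\"{i}ss\'{e} class} if it is closed under isomorphism, has countably many isomorphism types, and satisfies:
\begin{itemize}
\item ($\forall$-HP) finitely generated $\forall$-subgroups of members of $\K$ lie in $\K$;
\item ($\forall$-JEP) any two members of $\K$ $\forall$-embed in a common member of $\K$;
\item ($\forall$-AP) whenever $K,L,M\in\K$ with $K\leq_\forall L$ and $K\leq_\forall M$, there are $\forall$-embeddings of $L$ and $M$ in a member of $\K$ that agree on $K$.
\end{itemize}
\end{definition}

The next theorem is stated in \cite{KMS}. Its proof is Fra\"{i}ss\'{e}'s usual argument (compare \cite[Section 7.1]{Ho}).

\begin{theorem}\label{Limit}
For each $\forall$-Fra\"{i}ss\'{e} class $\K$ there is, up to isomorphism, exactly one countable group $G$ such that:
\begin{itemize}
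\item[(i)] the $\forall$-age of $G$ is $\K$;
\item[(ii)] each isomorphism between finitely generated $\forall$-subgroups of $G$ is the restriction of an automorphism of $G$;
\item[(iii)] $G$ is the union of a $\forall$-chain of finitely generated groups.
\end{itemize}
The groups in any such chain belong to $\K$.
\end{theorem}

\begin{proof}
The last assertion follows from (F3) and (i). For the rest we use the extension property:
\begin{itemize}
\item[(E)] if $A\leq_\forall G$ is finitely generated and $f:A\to B$ is a $\forall$-embedding with $B\in\K$, then some $\forall$-embedding $g:B\to G$ satisfies $g\circ f=\id_A$.
\end{itemize}

\emph{Construction.} Let $B_0,B_1,\ldots$ represent all isomorphism types in $\K$. We build a chain $B_0=G_0\leq_\forall G_1\leq_\forall\cdots$ in $\K$. A \emph{task} for $G_i$ is a $\forall$-embedding $f:A\to B_j$, where $A\leq_\forall G_i$ is finitely generated. There are countably many tasks for $G_i$, and we list them once $G_i$ is built. To pass from $G_n$ to $G_{n+1}$, first apply $\forall$-JEP with $B_n$. Then apply $\forall$-AP, in turn, to the first $n$ tasks of each of $G_0,\ldots,G_n$. This is allowed because the domain of each task lies in $\K$, by $\forall$-HP, and is a $\forall$-subgroup of the current group, by (F1).

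Let $G=\bigcup G_n$, so that (iii) holds. By (F1) and (F3), every $B_j$ $\forall$-embeds in $G$, and every task has a solution $g$ as in (E). By (F2), every finitely generated $\forall$-subgroup of $G$ is a $\forall$-subgroup of some $G_i$. Hence (i) and (E) hold.

\emph{Back and forth.} Let $G,G'$ be countable groups satisfying (i), (iii) and (E), and let $\varphi:A\to A'$ be an isomorphism between finitely generated $\forall$-subgroups of $G$ and $G'$. Given $c\in G$, take a member $B$ of the chain of $G$ that contains $A$ and $c$. Then $B\leq_\forall G$, $B\in\K$ and $A\leq_\forall B$. Property (E) for $G'$, applied to $\varphi^{-1}:A'\to B$, extends $\varphi$ to a $\forall$-embedding $B\to G'$. Symmetrically, we can add any element of $G'$ to the range of $\varphi$. Alternating these steps extends $\varphi$ to an isomorphism $G\to G'$. The case $G'=G$ gives (ii).

\emph{Uniqueness.} Properties (i) and (ii) imply (E). Indeed, choose a $\forall$-embedding $e:B\to G$ and an automorphism $\alpha$ extending $(e\circ f)^{-1}:e(f(A))\to A$, and put $g=\alpha\circ e$. Hence the back and forth applies to any two countable groups with properties (i)--(iii), starting from an isomorphism between $\forall$-embedded copies of $B_0$.
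\end{proof}

\section{The class of limit groups}

A family of homomorphisms defined on a group $L$ \emph{discriminates} $L$ if, for every finite set $X\subseteq L\setminus\{1\}$, some member of the family kills no element of $X$. A \emph{limit group} is a finitely generated group discriminated by its homomorphisms to free groups. Subgroups of free groups are free, and free groups of finite rank embed in the free group $\F_2$ of rank two. So we may always take the target to be $\F_2$, which is a subgroup of $\SL_2(\Z)$.

\subsection{Retractions}

The first lemma takes the place of finite presentability. The argument is Guba's \cite{Gu} (see also \cite{BMR}), and the consequence for countability is also known \cite{OH}.

\begin{lemma}\label{Hilbert}
Let $L$ be a group generated by $\bar g=(g_1,\ldots,g_n)$, and let $\Sigma$ be the set of words $w$ with $w(\bar g)=1$. There is a finite set $\Sigma_0\subseteq\Sigma$ such that, for every solution $\bar h$ of $\Sigma_0=1$ in a limit group $H$, the assignment $\bar g\mapsto\bar h$ defines a homomorphism $L\to H$.

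In particular, there are only countably many limit groups up to isomorphism.
\end{lemma}

\begin{proof}
Replace each of the $n$ letters by a $2\times2$ matrix of indeterminates, and its inverse by the adjugate matrix. Each word $w$ becomes a matrix $W$ over $\Z[t_1,\ldots,t_{4n}]$. By Hilbert's basis theorem, the ideal generated by the entries of the matrices $W-I$, for $w\in\Sigma$, is already generated by the entries coming from a finite set $\Sigma_0\subseteq\Sigma$. Thus every solution of $\Sigma_0=1$ in $\SL_2(\Z)$ solves $\Sigma=1$. The same holds in $H$: if $\bar h$ solves $\Sigma_0=1$ and $w(\bar h)\neq1$ for some $w\in\Sigma$, then a homomorphism $H\to\F_2\leq\SL_2(\Z)$ that does not kill $w(\bar h)$ gives a contradiction.

Two limit groups that give rise to the same pair $(n,\Sigma_0)$ admit mutually inverse homomorphisms, and there are countably many such pairs.
\end{proof}

The second lemma is a standard criterion; see \cite[Section 2]{MR}.

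\begin{lemma}\label{Retraction}
Let $K$ be a limit group contained in a finitely generated group $L$. Then $K\leq_\forall L$ if and only if the retractions $L\to K$ discriminate $L$. In this case $L$ is a limit group.
\end{lemma}

\begin{proof}
Suppose that $K\leq_\forall L$. Choose generators $(\bar k,\bar l)$ of $L$ such that $\bar k$ generates $K$, and let $\Sigma_0$ be given by Lemma~\ref{Hilbert}. Given nontrivial elements $w_1(\bar k,\bar l),\ldots,w_m(\bar k,\bar l)$ of $L$, the finite system
\[
\Sigma_0(\bar k,\bar y)=1,\qquad w_1(\bar k,\bar y)\neq1,\ \ldots,\ w_m(\bar k,\bar y)\neq1
\]
has the solution $\bar l$ in $L$, hence a solution $\bar l'$ in $K$. By Lemma~\ref{Hilbert}, $(\bar k,\bar l)\mapsto(\bar k,\bar l')$ defines a retraction $L\to K$, and it kills none of the given elements.

Conversely, suppose that the retractions discriminate $L$. Let $\bar b$ in $L$ satisfy a quantifier-free formula with parameters in $K$, whose atomic subformulas we write as $w_i(\bar y)=1$. Choose a retraction $r$ that kills none of the nontrivial elements among the $w_i(\bar b)$. Each atomic subformula has the same truth value at $r(\bar b)$ as at $\bar b$, so $r(\bar b)$ satisfies the formula in $K$.

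Finally, the compositions of retractions $L\to K$ with homomorphisms $K\to\F_2$ discriminate $L$.
\end{proof}

\subsection{Joint embedding}

The next statement appears in \cite{KMS}, and its first half goes back to B.~Baumslag \cite{Ba}. We prove it directly, by the familiar device of conjugating by long words.

\begin{proposition}\label{JEP}
If $L$ and $M$ are limit groups and $L$ is nonabelian, then $L*M$ is a limit group and $L\leq_\forall L*M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Retraction}, it suffices to find, for a finite set $X\subseteq(L*M)\setminus\{1\}$, a retraction onto $L$ that kills no element of $X$. Choose finite sets $A\subseteq L\setminus\{1\}$ and $B\subseteq M\setminus\{1\}$ such that each element of $X$ is a product of terms taken alternately from $A$ and $B$.

Take a homomorphism $p$ from $L$ onto a free group $E$ that kills neither an element of $A$ nor some fixed nontrivial commutator. Then a basis of $E$ contains two distinct letters $x,y$. Since $E$ is free, $p$ splits, so we may regard $E$ as a subgroup of $L$ and $p$ as a retraction. Take also $q:M\to\langle x,y\rangle$ killing no element of $B$. Let $n$ exceed the lengths of all elements of $p(A)\cup q(B)$, and put
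\[
u=x^ny,\qquad v=y^nx.
\]

For $c\in p(A)$, the reduced form of $u^{-1}cu$ begins with $y^{-1}$ and ends with $y$. Indeed, if $c$ is a power of $x$, it is $y^{-1}cy$. Otherwise $c=x^ic'x^j$, where $|i|,|j|<n$ and $c'$ is a nonempty reduced word that neither begins nor ends with $x^{\pm1}$, and the reduced form is $y^{-1}x^{i-n}c'x^{j+n}y$. Symmetrically, for $c\in q(B)$ the reduced form of $v^{-1}cv$ begins with $x^{-1}$ and ends with $x$.

Let $\rho:L*M\to L$ be the retraction given on $M$ by $\rho(b)=uv^{-1}q(b)vu^{-1}$. The homomorphism $g\mapsto u^{-1}p(\rho(g))u$ sends $a\in A$ to $u^{-1}p(a)u$ and $b\in B$ to $v^{-1}q(b)v$. No cancellation occurs when the reduced forms of these elements are multiplied alternately. Hence $\rho$ kills no element of $X$.
\end{proof}

\subsection{Amalgamation}

We come to the main step.

\begin{proposition}\label{AP}
Let $K,L,M$ be limit groups with $K\leq_\forall L$ and $K\leq_\forall M$. Then there are $\forall$-embeddings of $L$ and $M$ in a limit group $\Gamma$ that agree on $K$.
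\end{proposition}

\begin{proof}
Let $R$ and $S$ be the sets of retractions $L\to K$ and $M\to K$. By Lemma~\ref{Retraction}, they discriminate $L$ and $M$ respectively; in particular they are nonempty. Put $P=L*_KM$. Each $r\in R$ extends to a homomorphism $\hat r:P\to M$ that is the identity on $M$. Each $s\in S$ extends to a homomorphism $\hat s:P\to L$ that is the identity on $L$. We have
\begin{equation}\label{Swap}
s\circ\hat r=r\circ\hat s,
\end{equation}
since both sides equal $r$ on $L$ and $s$ on $M$. As $S$ discriminates $M$ and $R$ discriminates $L$, it follows that
\[
\bigcap_{r\in R}\ker\hat r
=\bigcap_{r\in R,\ s\in S}\ker(s\circ\hat r)
=\bigcap_{s\in S}\ker\hat s .
\]
Call this normal subgroup $N$, and let $\Gamma=P/N$, a finitely generated group. The natural maps from $L$ and $M$ to $\Gamma$ agree on $K$. Each $\hat s$ factors through $\Gamma$ and is the identity on $L$. So $L$ embeds in $\Gamma$, and the maps $\hat s$ induce retractions $\Gamma\to L$.

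These retractions discriminate $\Gamma$. Indeed, let $g_1,\ldots,g_m\in P\setminus N$. For each $i$ choose $r_i\in R$ with $\hat r_i(g_i)\neq1$. Then choose a single $s\in S$ that kills none of the elements $\hat r_1(g_1),\ldots,\hat r_m(g_m)$ of $M$. By \eqref{Swap},
\[
r_i(\hat s(g_i))=s(\hat r_i(g_i))\neq1,
\]
so $\hat s(g_i)\neq1$ for every $i$.

By Lemma~\ref{Retraction}, $\Gamma$ is a limit group and $L\leq_\forall\Gamma$. The construction is symmetric in $L$ and $M$, so $M$ also embeds in $\Gamma$ as a $\forall$-subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The class $\mathcal F$ contains $\F_2$, is closed under isomorphism, and has countably many isomorphism types by Lemma~\ref{Hilbert}. A finitely generated subgroup of a limit group is a limit group, and a $\forall$-subgroup of a nonabelian group satisfies $\exists x\exists y\,(xy\neq yx)$. This gives $\forall$-HP. Proposition~\ref{JEP}, applied to each of the two free factors, gives $\forall$-JEP, and Proposition~\ref{AP} gives $\forall$-AP. In both cases the new group contains a nonabelian group, so it lies in $\mathcal F$. Theorem~\ref{Limit} now provides $G$ and its uniqueness.
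\end{proof}

\section{Further remarks}

\begin{itemize}
\item The amalgam of Proposition~\ref{AP} is disjoint, i.e.\ $L\cap M=K$ in $\Gamma$. Indeed, if $l\in L$ and $m\in M$ have the same image in $\Gamma$, then $l=\hat s(l)=\hat s(m)=s(m)\in K$ for any $s\in S$.

\item The proof of Proposition~\ref{AP} uses only the criterion of Lemma~\ref{Retraction}. Its ``if'' part holds for all groups. Its ``only if'' part holds whenever $K$ is equationally Noetherian and the larger group is finitely generated \cite[Section 2]{MR}. So if an equationally Noetherian group $K$ is a $\forall$-subgroup of finitely generated groups $L$ and $M$, the same construction gives $\forall$-embeddings of $L$ and $M$ in a finitely generated group that agree on $K$.

\item One cannot replace the $\forall$-subgroup $K$ by a tuple and partial $\forall$-maps: Kharlampovich and Natoli \cite{KN} showed that $\mathcal F$ is not a strong $\forall$-Fra\"{i}ss\'{e} class in the sense of \cite{KMS}.
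\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ba} B. Baumslag. {\em Residually free groups}. Proc. London Math. Soc. (3), {\bf 17} (1967), pp. 402--418.

\bibitem{BMR} G. Baumslag, A. Myasnikov, V. Remeslennikov. {\em Algebraic geometry over groups I. Algebraic sets and ideal theory}. J. Algebra, {\bf 219} (1999), pp. 16--79.

\bibitem{Fr} R. Fra\"{i}ss\'{e}. {\em Sur l'extension aux relations de quelques propri\'{e}t\'{e}s des ordres}. Ann. Sci. \'{E}cole Norm. Sup. (3), {\bf 71} (1954), pp. 363--388.

\bibitem{Gu} V. S. Guba. {\em Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems}. Mat. Zametki, {\bf 40} (1986), pp. 321--324.

\bibitem{GLS} V. Guirardel, G. Levitt, R. Sklinos. {\em Towers and the first-order theory of hyperbolic groups}. arXiv:2007.14148.

\bibitem{GP} V. Guirardel, C. Perin. {\em Algebraic groups over free and hyperbolic groups}. arXiv:2506.21350.

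\bibitem{Ha} R. Hartshorne. {\em Algebraic Geometry}. Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Ho} W. Hodges. {\em Model Theory}. Cambridge University Press, 1993.

\bibitem{KM98} O. Kharlampovich, A. Myasnikov. {\em Irreducible affine varieties over a free group II}. J. Algebra, {\bf 200} (1998), pp. 517--570.

\bibitem{KM12} O. Kharlampovich, A. Myasnikov. {\em Limits of relatively hyperbolic groups and Lyndon's completions}. J. Eur. Math. Soc., {\bf 14} (2012), pp. 659--680.

\bibitem{KMS} O. Kharlampovich, A. Myasnikov, R. Sklinos. {\em Fra\"{i}ss\'{e} limits of limit groups}. J. Algebra, {\bf 545} (2020), pp. 300--323. arXiv:1807.08131.

\bibitem{KN} O. Kharlampovich, C. Natoli. {\em Non-$\forall$-homogeneity in free groups}. arXiv:2001.09904.

\bibitem{MR} A. Myasnikov, V. Roman'kov. {\em Verbally closed subgroups of free groups}. J. Group Theory, {\bf 17} (2014), pp. 29--40. arXiv:1201.0497.

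\bibitem{OH} A. Ould Houcine. {\em Limit groups of equationally Noetherian groups}. In: Geometric Group Theory, Trends in Mathematics, Birkh\"{a}user, 2007, pp. 103--119.

\end{thebibliography}

\end{document}
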